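\documentclass[10pt,twoside]{article}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\O{\Omega}
\def\om{\omega}
\def\ve{\varepsilon}
\def\pa{\partial}
\def\dv{\operatorname{div}}
\def\Pr{\noindent{\bf Proof. }}
\def\chiu{\hfill$\Box$\vskip0.2cm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{tho}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\title{\large\bf The H\"older exponent of solutions\\
to singular $p$-Laplacean systems in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract} - {\small We consider the singular $p$-Laplacean system,
$1<p<2$, for maps and, more generally, for closed $k$-forms in $\R^n$. We prove
that the solutions are H\"older continuous with exponent $e^{-Ck}$, where $C$
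depends only on $p$. In particular, the gradient of a $p$-harmonic map has a
H\"older exponent which is independent of the dimensions of the domain and of
the target. In the opposite direction, for every $p\ne2$ and large
$\min\{k,n-k\}$, we construct real-valued solutions which are homogeneous of
degree at most $e^{-c\min\{k,n-k\}}$. Hence, for $1<p<2$ and $k\le n/2$, the
best exponent in Uhlenbeck's theorem decays exactly exponentially in $k$,
uniformly in $n$.}
\vskip0.2cm
\noindent Keywords: singular $p$-Laplacean, elliptic system, differential forms,
optimal H\"older exponent, Liouville theorem.

\section{Introduction}

The subject of this paper is the interior regularity of solutions to
\be\label{maps}
\nabla\cdot\big(|\nabla u|^{p-2}\nabla u\big)=0\quad\mbox{in }\O\subset\R^n,
\qquad u:\O\to\R^N,
\ee
in the singular range $p\in(1,2)$. If we set $\om=du$, then \eqref{maps} becomes
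the case $k=1$ of the system
\be\label{forms}
d\om=0,\qquad \dv\big(|\om|^{p-2}\om\big)=0\quad\mbox{in }\O
\ee
for an $\R^N$-valued $k$-form $\om$, where $-\dv$ is the codifferential.
The solutions of \eqref{forms} are H\"older continuous. This is due to
Uhlenbeck \cite{U} for $p\ge2$ and to Hamburger \cite{H} for all $p>1$. For
\eqref{maps} with $p<2$ see also \cite{T,AF}. The exponent given by these proofs
is a small number which depends on $p$ and on the dimensions.

Much work has been spent on getting more. Beir\~ao da Veiga and Crispo
\cite{BC} and Crispo and Maremonti \cite{CMe} study $W^{2,q}$ estimates, $q>n$,
for the singular system. In \cite{CM}, which is our starting point, Crispo and
Maremonti apply such estimates at each time to the parabolic system. They obtain
an explicit H\"older exponent for $\nabla u$ under assumptions which include
$p>\frac{4n-7}{2n-3}$, and they observe that they cannot compare it with the
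exponent of the classical theory, whose dependence on $p$ is not available.
Their range of $p$ shrinks to $2$ as $n$ grows. One is led to ask, already for
the stationary system, how much regularity survives when $p\in(1,2)$ is fixed
and the dimension is arbitrary. We show that the loss is governed by the degree
$k$, and not by $n$ or $N$, and we determine its rate.

We first describe the method. For the positive result we replace balls by
Gaussian measures, whose functional inequalities do not depend on the dimension.
The function $|\om|^p$ is a subsolution of an equation whose coefficient matrix
differs from the identity by a matrix of trace $(2-p)k$. We combine this fact,
due to Uhlenbeck, with the conservation law for the stress-energy tensor. For
$p<2$ the large term produced by the Gaussian weight then has a good sign, and
only the trace is left. This permits a version of Moser's argument \cite{Mo}, in
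which the logarithmic Sobolev inequality and Herbst's method (see \cite{BGL})
replace the Sobolev and John--Nirenberg inequalities. For the negative result we
reduce \eqref{forms} by symmetry to two coupled ordinary differential equations.
When $k$ is large they are singularly perturbed, and we solve them by a
topological shooting argument. The exponential smallness comes from a delayed
loss of stability, a well known effect in slow-fast systems (cf.~\cite{Ne}).

\begin{defi}{\rm Let $p>1$, $N\ge1$ and $1\le k\le n-1$. An $\R^N$-valued
$k$-form $\om\in L^p_{loc}(\O)$ is a solution of \eqref{forms} if both equations
hold in the sense of distributions.}
\end{defi}

\begin{tho}\label{thA}{\sl Let $1<p<2$. There is a constant $C_\circ$, depending
only on $p$, with the following property. For all $n,N,k$, every solution of
\eqref{forms} is locally H\"older continuous with exponent
$\alpha=e^{-C_\circ k}$, and for every ball $B_R\Subset\O$
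\be\label{hold}
R^\alpha[\,\om\,]_{\alpha,B_{R/2}}\le C(n,N,p)\,
\Big(R^{-n}\int_{B_R}|\om|^p\,dx\Big)^{\frac1p}.
\ee}
\end{tho}

Taking $k=1$ we get the following.

\begin{coro}\label{corA}{\sl For every $p\in(1,2)$ there is $\alpha(p)>0$ such
that, whatever $n$ and $N$ are, every weak solution $u\in W^{1,p}_{loc}(\O)$ of
\eqref{maps} belongs to $C^{1,\alpha(p)}_{loc}(\O)$.}
\end{coro}

We deduce Theorem \ref{thA} from a Liouville theorem.

\begin{tho}\label{thL}{\sl Let $1<p<2$ and $\alpha=e^{-C_\circ k}$. If $\om$
solves \eqref{forms} in $\R^n$ and $(1+|x|)^{-\alpha}|\om(x)|$ is bounded, then
$\om$ is constant.}
\end{tho}

The exponential loss in $k$ really occurs, however close $p$ is to $2$.

\begin{tho}\label{thB}{\sl Let $1<p<\infty$, $p\neq2$. There are $c_\circ>0$ and
$k_\circ$, depending only on $p$, with the following property. If
$\ell:=\min\{k,n-k\}\ge k_\circ$, then \eqref{forms} has a nonzero real-valued
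solution in $\R^n$ which is positively homogeneous of some degree
$$0<\alpha\le e^{-c_\circ\ell}.$$
Near the origin this solution is not H\"older continuous with any exponent
larger than $\alpha$, and it does not belong to $W^{1,\ell+1}$.}
\end{tho}

Let $\alpha_*(n,N,k,p)$ be the supremum of the $\alpha\le1$ for which all
solutions of \eqref{forms} belong to $C^{0,\alpha}_{loc}$. Theorems \ref{thA}
and \ref{thB} give at once

\begin{coro}\label{corB}{\sl Let $1<p<2$. For all $N\ge1$ and
$k_\circ\le k\le n/2$,
$$e^{-C_\circ k}\le\alpha_*(n,N,k,p)\le e^{-c_\circ k}.$$}
\end{coro}

Let us compare these statements with the closest results known to us. For
$n=2$, $N=1$ the optimal regularity was found by Iwaniec and Manfredi \cite{IM}.
For $p$ near $2$ one can regard \eqref{maps} as a perturbation of the Laplace
equation, by means of weighted estimates of Cordes type \cite{K}. For $N=1$ and
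$p>2$, Lee and Oh \cite{LO} have recently obtained an exponent which is
independent of $n$ and larger than $\frac1{p-1}$. Their proof is computer
assisted and, away from $p=2$, rests on a two-point maximum principle for the
scalar equation. Near $p=2$ they use Gaussian variables and Hermite expansions,
as we do in Sec.\,4, and our passage from Theorem \ref{thL} to Theorem \ref{thA}
follows their Proposition 2.4. We know of no earlier exponent for the system
which is independent of the dimension in the whole singular range.

Behn, Diening and Nowak \cite{BDN} conjecture that, for solutions of
\eqref{maps}, $\nabla u\in C^1$ if $p<2$ and $|\nabla u|^{p-2}\nabla u\in C^1$
if $p>2$. They prove this in some ranges of $p$ for planar systems and for
equations with $n=3,4$. By Hodge duality the two halves of their conjecture are
the cases $k=1$ and $k=n-1$ of one assertion, namely that solutions of
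\eqref{forms} are $C^1$ when $p<2$. Theorem \ref{thB} shows that, for every
$p<2$, this assertion fails in intermediate degrees. So does the integrability
of $\nabla\om$ with an exponent $q>n$, which is the analogue of the property
studied in \cite{BC,CMe,CM}. Homogeneous solutions of \eqref{maps} have been
built by symmetry in \cite{BBDS,KS}. They disprove a different conjecture,
concerning $|\nabla u|^{(p-2)/2}\nabla u$.

We stress what is not proved here. We do not decide whether solutions of
\eqref{maps} belong to every $W^{2,q}_{loc}$ for all $p\in(1,2)$, and we make no
claim on the parabolic system. Moreover, in \eqref{hold} only the exponent is
independent of the dimension.

The paper is arranged as follows. Sec.\,2 contains notations and preliminary
inequalities. In Sec.\,3 we show that an entire solution of slow growth is
almost constant at many scales. In Sec.\,4 we show that this forces it to be
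constant, and we prove Theorems \ref{thL} and \ref{thA}. In Sec.\,5 we derive the
reduced system, which is solved in Sec.\,6. Some direct computations are
collected in the appendix.

\section{Notations and some auxiliary results}

Unless otherwise stated, $1<p<2$ and $s:=2-p$. The letters $c,C$ denote positive
constants which depend {\it only on $p$}, and so do the constants implied by
$O(\cdot)$. Let $\iota_i$ be the adjoint of $dx_i\wedge\,$. Summing over
repeated indices, we set $\iota_\xi=\xi_i\iota_i$ and $\dv=\iota_i\pa_i$. For a
$k$-form $\eta$,
$$\iota_i(dx_j\wedge\eta)+dx_j\wedge\iota_i\eta=\delta_{ij}\eta,\qquad
\sum_i|\iota_i\eta|^2=k|\eta|^2,\qquad|\iota_\xi\eta|\le|\xi||\eta|.$$
Consequently, for a closed $k$-form $\om$ and any $(k-1)$-form $g$,
\be\label{alg}
\pa_i\om=dx_j\wedge\iota_i\pa_j\om,\qquad\Delta\om=d\dv\om,\qquad
|dg|\le\sqrt k\,|\nabla g|.
\ee
With a solution $\om$ we associate
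$$\rho=|\om|,\quad f=\rho^p,\quad V=\rho^{\frac p2-1}\om,\quad
\hat\om=\om/\rho,\quad G_{ij}=\langle\iota_i\hat\om,\iota_j\hat\om\rangle,$$
where $\hat\om$ is any unit form on $\{\rho=0\}$. Note that $0\le G\le I$ and
${\rm tr}\,G=k$. We write $G[x]=Gx\cdot x$. The classical theory is summarized
in the next lemma, for which we refer to \cite{H}.

\begin{lemma}\label{UH}{\sl A solution of \eqref{forms} is continuous, and it is
smooth where it does not vanish. There are $\sigma>0$ and $C'$, depending on
$n,N,p$, such that for $B_R\Subset\O$ and every constant form $V_0$
$$\sup_{B_{R/2}}|V|^2\le\frac{C'}{R^n}\int_{B_R}|V|^2dx,\qquad
R^{2\sigma}[V]^2_{\sigma,B_{R/2}}\le\frac{C'}{R^n}\int_{B_R}|V-V_0|^2dx.$$}
\end{lemma}

We denote by $\E$ and $\|\cdot\|_q$ the integral and the $L^q$-norm for the
standard Gaussian measure of $\R^n$. We use the integration by parts formula
$\E\,x\cdot Y=\E\,\nabla\cdot Y$ and the logarithmic Sobolev inequality
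\be\label{LSI}
{\rm Ent}(g):=\E\,g\log g-\E g\,\log\E g\le\tfrac12\,\E\,g\,|\nabla\log g|^2.
\ee
If $g$ takes values in a Euclidean space and $\Pi_j$ is the projection on the
Hermite polynomials of degree $j$, then
\be\label{herm}
\|\nabla g\|_2^2=\sum_j j\|\Pi_jg\|_2^2,\qquad
|\E\nabla^jg|=\sqrt{j!}\,\|\Pi_jg\|_2\le\sqrt{j!}\;3^{j/2}\|g\|_{4/3}.
\ee
Here $\nabla^jg$ may be a distribution, and the inequality is the dual form of
hypercontractivity. For these facts see \cite{BGL}.

\begin{lemma}\label{id}{\sl Let $\om$ be a solution in $\R^n$ of polynomial
growth. Then $V,\om\in W^{1,2}_{loc}$, and their norms on $B_R$ grow at most
polynomially. Let $\psi,\chi$ be locally Lipschitz functions on $[0,\infty)$
whose derivatives have polynomial growth, with $\psi,\psi'\ge0$. Then
\begin{align}
c\,\E\big(\psi'(f)|\nabla f|^2+\psi(f)|\nabla V|^2\big)
&\le\E\,\psi(f)\,x\cdot\nabla f-s\,\E\,\psi(f)\,G\nabla f\cdot x,\label{B}\\
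\E\,\chi(f)f\,\big(G[x]-k\big)
&=\tfrac1p\,\E\,\chi(f)\,x\cdot\nabla f+\E\,f\chi'(f)\,G\nabla f\cdot x.\label{S}
\end{align}}
\end{lemma}

\Pr Put $S=\rho^{-s}\om$. In $\{\rho>0\}$, from $\dv S=0$ and \eqref{alg},
$$\pa_i(fG_{ij})=\pa_i\langle\iota_iS,\iota_j\om\rangle
=\langle S,\pa_j\om\rangle=\tfrac1p\,\pa_jf .$$
In the same way, the field
$J_i=\langle\iota_i\pa_jS,\iota_j\om\rangle=\frac1p((I-sG)\nabla f)_i$ satisfies
$$\nabla\cdot J=\langle\pa_jS,\pa_j\om\rangle
=\rho^{-s}\big(|\nabla\om|^2-s|\nabla\rho|^2\big)\ge(p-1)|\nabla V|^2.$$
We multiply by $\varphi^2\min\{1,(f/t-1)_+\}$, where $\varphi$ is a cut-off
function. The derivative of the last factor gives a term of good sign, since
$I-sG\ge(p-1)I$. As $|\nabla f|\le2|V||\nabla V|$, letting $t\to0$ we get
$$\int_{\{\rho>0\}}\varphi^2|\nabla V|^2dx\le C\int|\nabla\varphi|^2|V|^2dx.$$
Since $V$ is continuous and $\om=|V|^{\frac2p-1}V$, the first assertion follows.
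The same argument, with $\psi(f)$ times the Gaussian density in place of
$\varphi^2$, proves \eqref{B}. Finally $fG$ is quadratic in $V$, so that
$\pa_i(fG_{ij})=\frac1p\pa_jf$ holds weakly in $\R^n$. Integration by parts with
$Y=\chi(f)fGx$ gives \eqref{S}.\chiu

The dilations $\om^\tau(x)=\om(e^\tau x)$ are solutions too, and
$\pa_\tau\om^\tau=x\cdot\nabla\om^\tau$. Gaussian integrals of functions of
$\om^\tau$ are smooth in $\tau$. We set
$$\bar\om(\tau)=\E\,\om^\tau,\qquad E(\tau)=\|\om^\tau-\bar\om(\tau)\|_2,\qquad
E^*(\tau)=\sup_{\tau'\ge\tau}e^{-\frac{\tau'-\tau}2}E(\tau').$$

\begin{lemma}\label{cac}{\sl Let $\om$ be as in Lemma \ref{id} and let $\om_0$
be a constant form. Then
\begin{gather}
(1-s^2)\|\nabla\om^\tau\|_2^2\le\Big(\frac d{d\tau}+k\Big)\|\om^\tau-\om_0\|_2^2,
\label{cac1}\\
(1-s^2)\|\nabla\om^\tau\|_2^2\le\Big(\frac d{d\tau}+k\Big)E^2,\qquad
|\bar\om'(\tau)|\le\sqrt k\,\|\nabla\om^\tau\|_2.\label{cac2}
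\end{gather}}
\end{lemma}

\Pr Let $\eta=\om^\tau-\om_0$ and $B=\iota_x\eta-\dv\eta$. By \eqref{alg},
$\langle\iota_i\pa_j\eta,\iota_j\pa_i\eta\rangle=|\nabla\eta|^2$ and
$d\,\iota_x\eta=k\eta+x\cdot\nabla\eta$. Hence, integrating by parts,
$$\E|B|^2=k\|\eta\|_2^2+\|\nabla\eta\|_2^2,\qquad
\E\langle B,\iota_x\eta\rangle=k\|\eta\|_2^2+\frac12\frac d{d\tau}\|\eta\|_2^2.$$
Therefore
$$\|\dv\eta\|_2^2=\|B-\iota_x\eta\|^2_2
\ge\|\nabla\eta\|_2^2-\Big(\frac d{d\tau}+k\Big)\|\eta\|_2^2.$$
On the other hand, \eqref{forms} gives
\be\label{nondiv}
\dv\om=s\,\iota_{\nabla\rho}\hat\om\quad\mbox{a.e.},
\ee
so that $|\dv\eta|\le s|\nabla\eta|$. This proves \eqref{cac1}. The first
inequality in \eqref{cac2} follows by freezing $\om_0=\bar\om(\tau)$. The second
follows from $\bar\om'=\E\Delta\om^\tau=\E\,d\dv\om^\tau$, \eqref{alg} and
\eqref{herm}.\chiu

We shall also need the Poincar\'e--Miranda theorem with a parameter.

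\begin{lemma}\label{brow}{\sl Let $Q\subset\R^2$ be a closed rectangle and let
$F:[d_-,d_+]\times Q\to\R^2$ be continuous. For $i=1,2$ assume that $F_i\le0$
where the $i$-th coordinate of $Q$ is least, and $F_i\ge0$ where it is greatest.
Then there is a connected set of zeros of $F$ which meets both $\{d_-\}\times Q$
and $\{d_+\}\times Q$.}
\end{lemma}

\Pr If $P$ is the nearest point projection on $Q$, the zeros of $F(d,\cdot)$ are
the fixed points of $\xi\mapsto P(\xi-F(d,\xi))$. By Browder's theorem
\cite{Br}, the fixed points of a continuous one-parameter family of maps of $Q$
into itself contain a connected set which joins the two ends.\chiu

\section{A crucial estimate: slow growth implies small excess}

\begin{prop}\label{slow}{\sl There is $c_*=c_*(p)>0$ such that the following
holds whenever $C_\circ$ is large enough in terms of $p$. Let
$\alpha=e^{-C_\circ k}$ and let $\om\not\equiv0$ be a solution in $\R^n$ with
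$(1+|x|)^{-\alpha}|\om|$ bounded. Then there are arbitrarily large $\tau_1$ such
that
$$E^*(\tau_1)\le\alpha^{c_*}\|\om^{\tau_1}\|_2.$$}
\end{prop}

\Pr Here $f,V,G$ refer to $\om^\tau$. In particular $\pa_\tau f=x\cdot\nabla f$.
We set
$$\lambda=\alpha^{1/4},\qquad q=\lambda^{-2},\qquad Q=\lambda^{-4},\qquad
\Lambda=\log\frac1\lambda=\frac{C_\circ k}4 .$$
The constant $C_\circ$ is chosen last, and no other constant depends on it.

\vskip0.1cm
{\it Step 1: high moments.} For $r\ge2$ let $F_r=\E f^r$ and
$m_r=\frac1r\log F_r$. We take $\psi=\chi=f^{r-1}$ in Lemma \ref{id}, and we use
\eqref{S} to eliminate the last term of \eqref{B}:
$$c(r-1)\E f^{r-2}|\nabla f|^2+\frac s{r-1}\E f^rG[x]\le
\Big(1+\frac s{p(r-1)}\Big)\frac{F_r'}r+\frac{sk}{r-1}F_r .$$
The term containing $G[x]$ has a good sign, and we obtain
\be\label{mom}
c\big(r^2\,\E f^{r-2}|\nabla f|^2+\E f^rG[x]\big)\le F_r'+2kF_r .
\ee
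Since ${\rm Ent}(f^r)=r^2F_r\,\pa_rm_r$, it follows from \eqref{LSI} that
\be\label{hyp}
\pa_\tau m_r\ge c\,r\,\pa_rm_r-\frac{2k}r\ge-\frac{2k}r.
\ee
By the growth assumption, $m_Q(\tau)-3\alpha\tau\to-\infty$ as $\tau\to\infty$.
So there are arbitrarily large $\tau_0$ such that, after multiplying $\om$ by a
constant,
\be\label{sun}
m_Q(\tau_0)=0,\qquad m_Q(\tau)\le3\alpha(\tau-\tau_0)\quad\mbox{for }
\tau\ge\tau_0.
\ee
By \eqref{hyp} and \eqref{sun}, $-2k/q\le m_Q\le3/q$ in $[\tau_0,\tau_0+q]$. Put
$\tau_1=\tau_0+q/4$ and $W=[\tau_1,\tau_0+q]$. We integrate \eqref{hyp} along the
curves $dr/d\tau=-cr$, which go from $r=Q$ to $r=q$ in the time
$c^{-1}\log q<q/4$. This gives $m_q\ge-Ck/q$ in $W$. Thus $F_q\ge e^{-Ck}$ and
$F_{2q}\le e^6$ in $W$. By the Cauchy--Schwarz inequality the set
$\{f^q\ge F_q/2\}$ has measure at least $F_q^2/(4F_{2q})$. Hence
\be\label{PZ}
\E\,1_{\{f\ge1-\lambda\}}\ge e^{-Ck}\quad\mbox{in }W.
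\ee
Integrating \eqref{mom} we get $\int_W\E f^qG[x]\,d\tau\le Ckq$. Since
$(1+\lambda)^{2-q}\le e^{-1/(3\lambda)}$, we also have
\be\label{tail}
\sup_W\E\,f^21_{\{f\ge1+\lambda\}}\le\lambda^4,\qquad
\int_W\E\,fG[x]\,1_{\{f\ge1+\lambda\}}\,d\tau\le\lambda^4.
\ee

{\it Step 2: a weak Harnack inequality.} Let $v=\max\{1+2\lambda-f,\lambda\}$,
so that $\lambda\le v\le2$. For $\tau\in W$ and $0<|\theta|\le\frac12$ define
$$Z_\theta=\E v^\theta\ge\lambda,\qquad
D_\theta=\E\big(v^\theta|\nabla\log v|^2+v^{\theta-1}|\nabla V|^2\big),\qquad
M_\theta=\E\,v^\theta fG[x].$$
We use \eqref{B} with $\psi=v^{\theta-1}$. In its last term we use
$|G\nabla f\cdot x|\le|\nabla f|\,G[x]^{1/2}$, together with
$|\nabla f|=v|\nabla\log v|$ if $\frac12<f<1+\lambda$, and
$|\nabla f|\le2f^{1/2}|\nabla V|$ otherwise. Young's inequality yields
$$cD_\theta\le\E\,v^{\theta-1}x\cdot\nabla f+CM_\theta+C\mathcal R,\qquad
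\mathcal R:=\lambda^{-2}\E\,fG[x]1_{\{f\ge1+\lambda\}}.$$
By \eqref{tail}, $\E v^\theta f\le3Z_\theta$. Hence \eqref{S} with
$\chi=v^\theta$ gives
$$M_\theta\le6kZ_\theta+\tfrac2p\,\E\,v^\theta x\cdot\nabla f+2\theta^2D_\theta.$$
Therefore there are $\theta_\circ,C_*>0$, depending on $p$, such that for
$0<|\theta|\le\theta_\circ$
\be\label{Dth}
cD_\theta\le\E\,(v^{\theta-1}+C_*v^\theta)\,x\cdot\nabla f+CkZ_\theta+C\mathcal R.
\ee
The first term on the right is $-\widetilde Z_\theta'/\theta$, where
$\widetilde Z_\theta=\E\,\Phi_\theta(f)$ and $\Phi_\theta$ is the $C^1$ function
which is equal to $v^\theta+\frac{C_*\theta}{1+\theta}v^{1+\theta}$ for
$f\le1+\lambda$ and is affine for $f\ge1+\lambda$. By \eqref{tail},
$|\widetilde Z_\theta/Z_\theta-1|\le C|\theta|$, and we can assume that this is
at most $\frac12$. In particular $|\log\widetilde Z_\theta|\le C|\theta|\Lambda$.
We divide \eqref{Dth} by $\widetilde Z_\theta$ and integrate over an interval
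$J\subset W$ of length $L\ge1$:
$$\frac1L\int_J\frac{D_\theta}{Z_\theta}\,d\tau\le C\Big(k+\frac\Lambda L\Big),
\qquad0<|\theta|\le\theta_\circ.$$
So there is $\tau_J\in J$ at which
$$\frac{D_{\theta_\circ}}{Z_{\theta_\circ}}+
\int_{-\theta_\circ}^{\theta_\circ}\frac{D_\theta}{Z_\theta}\,d\theta
\le C\Big(k+\frac\Lambda L\Big).$$
The function $\theta^{-1}\log Z_\theta$ extends smoothly to $\theta=0$, and by
\eqref{LSI}
$$\frac d{d\theta}\,\frac{\log Z_\theta}\theta
=\frac{{\rm Ent}(v^\theta)}{\theta^2Z_\theta}\le\frac{D_\theta}{2Z_\theta}.$$
Moreover $Z_{-\theta_\circ}\ge(3\lambda)^{-\theta_\circ}e^{-Ck}$ by \eqref{PZ}.
Consequently, at $\tau_J$,
$$\log Z_{\theta_\circ}\le-\theta_\circ\Lambda+C\Big(k+\frac\Lambda L\Big)
\le-\frac{\theta_\circ\Lambda}2,$$
provided that $L=L(p)$ is fixed large enough and $C_\circ$ is large.

\vskip0.1cm
{\it Step 3: conclusion.} At $\tau_J$ we have
$$\|\nabla V\|_2^2\le2D_{\theta_\circ}\le\lambda^c,\qquad
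\E|f-1|\le2Z_{\theta_\circ}+3\lambda\le\lambda^c.$$
By the Poincar\'e inequality, which is contained in \eqref{herm}, there is a
constant unit form $\om_J$ with $\|V-\om_J\|_2\le\lambda^c$. Since
$|\om^\tau-V|^2\le C|f-1|+f^21_{\{f>2\}}$, we get
$\|\om^{\tau_J}-\om_J\|_2\le\lambda^c$.

Now let $\tau\in[\tau_1,\tau_1+q/4]$ and take $J=[\tau,\tau+L]$. By \eqref{cac1},
$$\|\om^\tau-\om_J\|_2\le e^{kL/2}\lambda^c\le\lambda^{c/2}.$$
Thus $E(\tau)\le\lambda^{c/2}$ for these $\tau$, and
$\|\om^{\tau_1}\|_2\ge\frac12$. For larger $\tau$, \eqref{sun} gives
$E(\tau)\le e^{3\alpha(\tau-\tau_0)}$. We conclude that
$E^*(\tau_1)\le\lambda^{c/2}+e^{-q/9}$, and the result follows.\chiu

\section{Proof of Theorem \ref{thL} and Theorem \ref{thA}}

\begin{prop}\label{gap}{\sl Let $\om$ be a nonconstant solution in $\R^n$ such
that $(1+|x|)^{-1/4}|\om|$ is bounded. Then, for all large $\tau$,
$$\|\om^\tau\|_2\le e^{Ck}E^*(\tau).$$}
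\end{prop}

\Pr The function $e^{-\tau/2}E(\tau)$ is positive and continuous, and it tends to
$0$ at infinity. Hence the set $\{E=E^*\}$ is closed and nonempty. For $\tau$
large, let $\tau_*$ be its last point in $(-\infty,\tau]$. By continuity,
$E^*(\tau)=e^{(\tau-\tau_*)/2}E(\tau_*)$. After a dilation we may assume that
$\tau_*=0$. Put $E_0=E(0)$ and $\om_0=\bar\om(0)$. We have
$E(\tau')\le e^{\tau'/2}E_0$ for all $\tau'\ge0$. Therefore \eqref{cac2} gives
\be\label{freq}
\|\nabla\om\|_2^2\le CkE_0^2
\ee
and, for $\tau'\ge0$,
\be\label{grow}
\int_{\tau'}^{\tau'+1}\|\nabla\om^t\|_2^2\,dt\le Ck\,e^{\tau'}E_0^2,\qquad
\|\om^{\tau'}-\om_0\|_2\le Ck\,e^{\tau'/2}E_0.
\ee
In view of the last inequality, it is enough to show that
$|\om_0|\le e^{Ck}E_0$. We may assume $|\om_0|=1$.

Let $h=\langle\om_0,\om\rangle$ and let $G_0$ be the matrix $G$ of $\om_0$. By
\eqref{nondiv}, and since $\pa_i\rho=\langle\hat\om,\pa_i\om\rangle$,
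$$\dv\om=s\,\iota_{\nabla h}\om_0+\xi,\qquad
|\xi|\le2|\hat\om-\om_0||\nabla\om|\le4|\om-\om_0|^{1/2}|\nabla\om|.$$
With $A_0=I-sG_0$, we obtain from \eqref{alg}
\be\label{lin}
\Delta\om=s\,d(\iota_{\nabla h}\om_0)+d\xi,\qquad
A_0:\nabla^2h=\langle\om_0,d\xi\rangle.
\ee
Let $\E_\Sigma$ be the integral for the centered Gaussian measure with
covariance $\Sigma$, and let $\Xi(t)=(\E_{tI}|\xi|^{4/3})^{3/4}$. By H\"older's
inequality,
$$\Xi(e^{2\tau'})\le4e^{-\tau'}\|\om^{\tau'}-\om_0\|_2^{1/2}
\|\nabla\om^{\tau'}\|_2 .$$
Hence, by \eqref{grow},
\be\label{Xi}
\int_1^\infty\Xi(t)\,\frac{dt}t\le CkE_0^{3/2}.
\ee
The function $g\mapsto\log(1-sg)$ is concave on $[0,1]$ and ${\rm tr}\,G_0=k$, so
$\det A_0\ge(p-1)^k$. For $\Sigma=tI+t'A_0$ it follows that
$\E_\Sigma\le(p-1)^{-k/2}\E_{(t+t')I}$ on nonnegative functions. Moreover
$\Sigma\ge(p-1)(t+t')I$.

Let $j\ge1$. Since $h$ grows sublinearly, $\E_\Sigma\nabla^jh\to0$ as
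$t'\to\infty$. Differentiating in $t'$ and using \eqref{lin}, we find
$$\E_{tI}\nabla^jh=-\frac12\int_0^\infty\E_{tI+t'A_0}
\nabla^j\langle\om_0,d\xi\rangle\,dt'.$$
By \eqref{alg}, \eqref{herm} and a linear change of variables,
$$|\E_{tI}\nabla^jh|\le C^{j+k}\sqrt{j!}\int_t^\infty
r^{-\frac{j+1}2}\,\Xi(r)\,dr.$$
In the same way, the first equation in \eqref{lin}, Fubini's theorem and
\eqref{Xi} give
$$|\E\nabla^j\om|\le\frac{\sqrt k}2\int_1^\infty
\big(|\E_{tI}\nabla^{j+2}h|+|\E_{tI}\nabla^{j+1}\xi|\big)\,dt
\le C^{j+k}\sqrt{j!}\;E_0^{3/2}.$$
That is, $\|\Pi_j\om\|_2\le C^{j+k}E_0^{3/2}$. By \eqref{herm} and \eqref{freq},
the indices $1\le j\le Ck$ carry at least one half of
$E_0^2=\sum_{j\ge1}\|\Pi_j\om\|_2^2$. Hence $E_0\le e^{Ck}E_0^{3/2}$, which is
the desired inequality.\chiu

\noindent{\bf Proof of Theorem \ref{thL}} - If $\om$ is not constant,
Propositions \ref{slow} and \ref{gap} give $1\le e^{Ck}e^{-c_*C_\circ k}$. This
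is false for $C_\circ$ large.\chiu

\noindent{\bf Proof of Theorem \ref{thA}} - Fix $n,N,k$. For $0<r\le1$ let $M(r)$
be the supremum of $|\om(x)-\om(0)|$ over all $|x|<r$ and all solutions in $B_1$
with $|\om|\le1$. By Lemma \ref{UH}, translation and scaling, it is enough to
prove that $r^{-\alpha}M(r)$ is bounded. If it is not, there are $r_j\to0$ such
that $r^{-\alpha}M(r)\le2r_j^{-\alpha}M(r_j)$ for $r_j\le r\le1$. We dilate almost
extremal solutions by $r_j$ and divide them by $M(r_j)$. This gives solutions
$\om_j$ in $B_{1/r_j}$ such that $\eta_j=\om_j-\om_j(0)$ satisfies
$$|\eta_j(x)|\le2(1+|x|)^\alpha,\qquad\sup_{B_1}|\eta_j|\ge\tfrac12.$$
If $\om_j(0)$ is bounded along a subsequence, Lemma \ref{UH} provides a locally
uniform limit of $\om_j$, which contradicts Theorem \ref{thL}.

Otherwise $|\om_j(0)|\to\infty$, and we may assume that
$\om_j(0)/|\om_j(0)|\to\om_0$. At bounded distance from $\om_j(0)$, the map
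$\om\mapsto|\om_j(0)|^{s/2}V$ is bi-Lipschitz uniformly in $j$. So the second
estimate in Lemma \ref{UH} shows that a subsequence of $\eta_j$ converges locally
uniformly. The limit $\eta$ is closed, nonconstant and of sublinear growth.
Linearizing the equation, we see that $\dv\eta=s\,\iota_{\nabla h}\om_0$ with
$h=\langle\om_0,\eta\rangle$. Thus $\eta$ and $h$ satisfy \eqref{lin} with
$\xi=0$. By the classical Liouville theorem $h$ is constant, and then so is
$\eta$. This is a contradiction.\chiu

\section{The reduced system}

In the rest of the paper the auxiliary letters of Sec.\,3 and Sec.\,4 are given
new meanings. Let $m$ be large and let $1\le j_1<j_2\le m/2$ be integers. For
$(y,z)\in\R^m\times\R^m$ we write $|y|=R\sin\theta$, $|z|=R\cos\theta$. Given
$\alpha>0$ and $a=(a_1,a_2):(0,\frac\pi2)\to\R^2$, we set
\be\label{rho}
\rho^2=\sum_{i=1}^2\Big[a_i^2+\frac2m\big(\alpha\sin^2\!\theta\,a_i^2
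+\sin\theta\cos\theta\,a_ia_i'\big)
+\frac{\sin^2\theta}{j_im}\big(\alpha^2a_i^2+a_i'^2\big)\Big].
\ee
For $i=1,2$ we consider the equations
\be\label{ode}
\begin{split}
a_i''&+\Big((m+1)\cot\theta-(m-1)\tan\theta-s\frac{\rho'}\rho\Big)a_i'\\
&+\Big(\alpha\big(2m+(p-1)\alpha-sj_i\big)-sj_i\cot\theta\,\frac{\rho'}\rho\Big)a_i=0.
\end{split}
\ee

\begin{lemma}\label{red}{\sl Let $a$ be a solution of \eqref{ode} in
$(0,\frac\pi2)$ such that $(a,a')$ is bounded and nowhere zero. Then
\eqref{forms} has a real-valued solution of degree $m$ in $\R^{3m}$ which depends
only on $(y,z)$, is homogeneous of degree $\alpha$, and has modulus
$R^\alpha\rho(\theta)$.}
\end{lemma}

The proof is in the appendix. We now fix the parameters. Let $\nu>0$ be small and
$$\mu=(p-1)^{-1/2}>1,\qquad\sigma_1=\mu^2+2\mu-\nu^3,\qquad\sigma_2=\sigma_1+1,$$
$$\delta=\nu^{20},\qquad\ve=\frac4{\delta^2m},\qquad
j_i=\Big\lfloor\frac{\delta m\sigma_i}s\Big\rfloor .$$
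The exponent $\alpha$ is described by a parameter $d$:
\be\label{par}
\alpha=\frac{\delta^2m}2\,\beta,\qquad\beta=e^{-\frac{d^2}{2\ve}},\qquad
d_-:=c_1\nu^3\le d\le d_+:=2\nu^3.
\ee
The constant $c_1=c_1(p)\in(0,1)$ is chosen in Lemma \ref{left}. Then
$\nu=\nu(p)$ is fixed small, and finally $m$ is taken large. As before,
$c,C$ and $O(\cdot)$ depend only on $p$. We write $C_\nu$ for constants which may
also depend on $\nu$, but not on $m$.

A dot denotes the derivative with respect to $T=\delta m\theta$. We set
$$\zeta=\frac{(m+1)\cot\theta-(m-1)\tan\theta}{\delta m},\qquad X=\zeta-\sigma_1.$$
The function $\zeta$ decreases from $+\infty$ to $-\infty$, and
$\dot\zeta=-\ve(1+O(\delta))$ where $|\zeta|\le C$. Where $a\ne0$ we write
$$a=|a|(\cos\phi,\sin\phi),\qquad u=\frac d{dT}\log|a|,\qquad v=\dot\phi.$$
The relative size of the second component is measured by
$$H=\frac{|(a_2,\dot a_2)|}{|(a,\dot a)|}.$$
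The next lemma, also proved in the appendix, contains all that we need about
\eqref{ode}.

\begin{lemma}\label{str}{\sl System \eqref{ode} is a smooth system in normal form
for $(a,\dot a)\neq0$. It is invariant under multiplication by constants and under
a change of sign of either component. Its solutions extend to $(0,\frac\pi2)$,
and along them each $a_i$ solves a linear second order equation. There is
$Z=Z(p)\ge\sigma_2+2$ such that the following holds.
\begin{itemize}
\item[i)] If $\dot a=0$ at a point where $\zeta>Z$, then from that point up to
$\zeta=Z-1$ we have $|\dot a|\le\beta|a|$ and $|v|\le C\beta|\sin2\phi|$. If
$\dot a=0$ at a point where $\zeta<-Z$, the same holds backwards up to $\zeta=-Z$.
\item[ii)] If $|\zeta|\le Z$ and $|u|+|v|\le4\mu^2$, then, with
$r=|u|+|v|+\beta$,
\begin{align}
\dot u&=(\sin^2\phi-X)u-\mu^{-2}u^2+v^2-\beta+O(\delta r),\label{equ}\\
\dot v&=-\big(\zeta+pu+O(\delta)\big)v+\big(u+O(\delta r)\big)\sin\phi\cos\phi.
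\label{eqv}
\end{align}
\item[iii)] If $|\zeta|\le Z$, the coefficients of the linear equations for the
$a_i$, in the variable $T$, are bounded by $C_\nu$. If moreover $H\le\beta$, then
$w=\dot a_1/a_1$ satisfies
\be\label{ric}
M\dot w=-\mu^{-2}w^2-Xw-\beta+O\big(\delta(w^2+|w|+\beta)\big),\qquad
\mu^{-2}\le M\le1.
\ee
\end{itemize}}
\end{lemma}

We shall often read \eqref{eqv} as a linear equation:
\be\label{osc}
\ddot\phi+b\dot\phi+\kappa\phi=0,\qquad b=\zeta+pu+O(\delta),\qquad
\kappa=-\big(u+O(\delta r)\big)\frac{\sin2\phi}{2\phi}.
\ee

\begin{lemma}\label{damp}{\sl Let $\ddot\phi+b\dot\phi+\kappa\phi=0$ on an
interval, and let $\xi=\phi+\dot\phi/\mu$. Assume that $\frac32\mu\le b\le C$,
$\kappa\ge0$ and $g:=b-\mu-\kappa/\mu\ge-\frac14$. Then $\max\{|\phi|,|\xi|\}$ is
nonincreasing. If $\kappa\ge\kappa_0$ for some $\kappa_0\in(0,1)$, this quantity
decays by a factor $Ce^{-c\kappa_0t}$ in a time $t$. If $g\ge0$, then the
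inequalities $\phi>0$, $\xi>0$ are preserved, and a nontrivial $\phi$ has at most
one zero.}
\end{lemma}

\Pr We have
$$\dot\phi=\mu(\xi-\phi),\qquad\dot\xi=-(b-\mu)\xi+g\phi,\qquad
|g|\le b-\mu-\min\{\kappa/\mu,\tfrac14\}.$$
This gives the first assertion, and the second follows by considering
$\max\{|\phi|,(1+c\kappa_0)|\xi|\}$. If $g\ge0$ the system is cooperative, and
just after a zero of $\phi$ the functions $\phi$ and $\xi$ have the same
sign.\chiu

\section{Proof of Theorem \ref{thB}}

Fix $\theta_0>0$ so small that $\zeta(\theta_0)>Z$ and
$\zeta(\frac\pi2-\theta_0)<-Z$. No estimate below depends on $\theta_0$. We call
{\it left solution} the solution of \eqref{ode} with
$$a=(\cos\phi_0,\sin\phi_0),\quad\dot a=0\quad\mbox{at }\theta_0,\qquad
0\le\phi_0\le\tfrac\pi2,$$
and {\it right solution} the one with
$$a=(\cos\phi_1,\sin\phi_1),\quad\dot a=0\quad\mbox{at }\tfrac\pi2-\theta_0,
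\qquad0\le\phi_1\le\tfrac\pi4.$$
We shall match them at $X=\frac12$. The picture is as follows. Both solutions stay
almost constant for a long time, and for suitable $\phi_0,\phi_1$ they then follow
the branch $a_2=0$, $u=-\mu^2X$. By the choice of $\sigma_1$, the component $a_2$
oscillates about this branch only when $X$ is very close to $1$. The left solution
reaches the branch in time to oscillate if $d=d_-$, but not if $d=d_+$. This is
what allows us to match the phase of $a_2$. We set
$$Y=-u/\mu^2.$$

\begin{lemma}\label{left}{\sl Stop the left solution at the first point with
$\zeta\le Z-1$ at which $Y=X+4\nu^4$ or $X=\frac12$. Let $\Psi_L(d,\phi_0)$ be
the value of $Y-X$ there. Then $\Psi_L$ is continuous,
$\Psi_L(d,0)<-\frac14$ and $\Psi_L(d,\frac\pi2)=4\nu^4$. If $|\Psi_L|\le\nu^4$,
then the stopping point is $X=\frac12$, at this point $0<H\le\beta^3$, and the
number $n_L$ of zeros of $a_2$ up to this point satisfies
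$$n_L=0\quad\mbox{if }d=d_+,\qquad n_L\ge c\,\nu^6/\ve\quad\mbox{if }d=d_-.$$}
\end{lemma}

\Pr All statements refer to times not later than the stopping time.

\vskip0.1cm
{\it Step 1: the beginning.} By Lemma \ref{str}, for $Z-1\le\zeta\le Z$ the angle
$\phi$ is almost constant and
$\dot u=-(X-\sin^2\phi)u-\beta(1+O(\delta))$, where $X-\sin^2\phi\ge1$. This
stage lasts a time of order $1/\ve$, and the coefficients vary slowly. So $u$ and
then, by \eqref{eqv}, $v/\sin2\phi$ relax to their equilibrium values. At
$\zeta=Z-1$ we get
\be\label{start}
Y=\frac{\beta\,(1+O(\delta))}{\mu^2(X-\sin^2\phi)},\qquad
K:=\frac{\mu v}u=\frac{\mu\sin\phi\cos\phi}\zeta\,(1+O(\delta)).
\ee
Put $D=\sin^2\phi-X$. As long as $c\beta\le Y\le1$ and $|K|\le2$, equations
\eqref{equ} and \eqref{eqv} read
\begin{align*}
\dot\phi&=-\mu KY,\\
\dot Y&=Y\big[D+Y(1-K^2)+O(\delta)\big]+\tilde\beta,\qquad
\tilde\beta=\mu^{-2}\beta,\\
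\dot K&=\mu(1+O(\delta))\sin\phi\cos\phi
-K\big[\sigma_1-\mu^2Y+\sin^2\phi-YK^2+\tilde\beta/Y+O(\delta)\big].
\end{align*}

{\it Step 2: an invariant region.} We claim that, as long as $Y\le1$,
\be\label{inv}
Y\ge c\beta,\qquad K^2\le\sin^2\phi+\nu^4,
\ee
and that $K\ge c\sin2\phi$ up to the first zero of $\phi$. All this is true at
$\zeta=Z-1$, by \eqref{start}. The first inequality persists because
$\dot Y\ge-CY+\tilde\beta$. Suppose that equality holds in the second one. The
elementary inequality $t(1-t)\le(1-\nu^2)(t+\nu^4)$ gives
$|\sin\phi\cos\phi|\le(1-\frac{\nu^2}2)|K|$, and therefore
$$\frac12\frac d{dT}(K^2-\sin^2\phi)\le\mu(2+C\delta)|K\sin\phi\cos\phi|
-(2\mu-2\nu^3)K^2<0.$$
Finally, if $0<\phi<\frac\pi2$ and $K\ge0$, then
$\dot K\ge\frac14\sin2\phi-CK$ and $|\dot\phi|\le CK$. This proves the third
inequality. (If $\phi_0\in\{0,\frac\pi2\}$, then $\phi$ is constant and $K=0$.)

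As long as $Y\le\delta$ we have $\dot Y\le(1-X+C\delta)Y+\tilde\beta$. Hence, for
$X\ge1-\frac d2$,
$$Y\le\frac{C\beta}\ve\exp\frac{(d/2+C\delta)^2}{2\ve(1-C\delta)}\le\sqrt\beta.$$
After that, $Y\le X+4\nu^4$ by the stopping rule. So at all times
\be\label{Ymax}
Y\le1-\tfrac d2+4\nu^4<1,
\ee
and \eqref{inv} holds throughout. In particular
\be\label{Ylow}
\dot Y/Y\ge Y-X+(1-Y)\sin^2\phi-2\nu^4\ge D-2\nu^4.
\ee
Since $\dot X<0$, the level $Y-X=4\nu^4$ can only be reached transversally.
Hence $\Psi_L$ is continuous.

Since $p\mu^2=1+\mu^2$, the coefficients in \eqref{osc} satisfy
\be\label{bk}
b=\sigma_1+X-(1+\mu^2)Y+O(\delta),\qquad
\kappa=\mu^2Y(1+O(\delta))\frac{\sin2\phi}{2\phi}.
\ee
It follows that $b\ge\frac32\mu$ and $g\ge(\mu^2+\mu)(1-Y)-\frac32\nu^3$, so Lemma
\ref{damp} applies. Up to its first zero $\phi$ is nonincreasing. At that zero
$|\xi|=|K|Y\le\nu^2$, and so $|\phi|\le\nu^2$ afterwards. If $d=d_+$, then $g>0$
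by \eqref{Ymax}, and $\phi$ has no zero when $\phi_0>0$.

\vskip0.1cm
{\it Step 3: $D<2d$.} When $D\ge0$ we have $\sin^2\phi\ge\frac12$. Then $\phi$ is
nonincreasing and $\dot D\le\ve(1+C\delta)$. Suppose that $D$ goes from $0$ to
$2d$. By \eqref{Ylow}, while $D$ goes from $2\nu^4$ to $2d$ the quantity $\log Y$
increases by at least $d^2/\ve$. This contradicts $c\beta\le Y\le1$.

If $\phi_0=\frac\pi2$, then $D=1-X$. So the solution is stopped before
$X=\frac12$, and $\Psi_L=4\nu^4$. If $\phi_0=0$, then $D\le-\frac12$. So
$Y\le C\beta$ and $\Psi_L<-\frac14$.

\vskip0.1cm
{\it Step 4: late departures are impossible.} We claim that there is
$C_1=C_1(p)$ with this property: if $Y\le\frac d2$ at a point where
$X\le1-C_1d$, then $Y\le d$ from then on. Let
$$\mathcal L=Y+\tfrac1{12}(D+4d)^+.$$
By Step 3, $Y\le\mathcal L\le Y+\frac d2$. So it suffices to show that
$\mathcal L$ decreases when $\mathcal L=d$, in which case $\frac d2\le Y\le d$.
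If $D\le-4d$, then $\dot Y<0$. If $D\ge-4d$, then $\sin^2\phi\ge\frac14$ and
$\cos^2\phi=1-X-D\ge(C_1-2)d$. By Step 2,
$$\dot Y+\tfrac1{12}\dot D\le4dY-c\,Y\sin^22\phi+O(\ve)
\le\big(4-c(C_1-2)\big)dY+O(\ve).$$
This is negative if $C_1$ is large, and the claim follows.

\vskip0.1cm
{\it Step 5: the case $|\Psi_L|\le\nu^4$.} Now $\phi_0>0$, the stopping point is
$X=\frac12$, and there $Y\ge\frac14$. By Steps 3 and 4, for $X\le1-C_1d$ we have
$Y>\frac d2$ and $\kappa\ge cd^{3/2}$. By Lemma \ref{damp}, after a time $C_\nu$
we have $|\phi|+|v|\le\delta$, and from then on
$$\dot Y=Y\big(Y-X+O(\delta)\big).$$
If $|Y-X|\ge\nu^5$ at some later time, then $Y$ leaves the interval
$[\frac d2,X+4\nu^4]$ within a time $C_\nu$. In such a time $X$ varies by at most
$C_\nu\ve$. Hence
$$|Y-X|\le\nu^5\quad\mbox{for }\tfrac35\le X\le1-2C_1d.$$
In particular $\kappa\ge\frac12$ for $\frac35\le X\le\frac45$. By Lemma
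\ref{damp}, at $X=\frac12$ we get $H\le Ce^{-c/\ve}\le\beta^3$. Moreover $H>0$,
because $a_2$ is a nontrivial solution of a linear equation.

Let finally $d=d_-$. For $2C_1d\le1-X\le3C_1d$, \eqref{bk} gives
$$b=2\mu-\nu^3+O(C_1c_1\nu^3+\nu^5),\qquad\kappa=\mu^2+O(C_1c_1\nu^3+\nu^5).$$
The angle $\vartheta$ defined by $\tan\vartheta=\mu\phi/\dot\phi$ satisfies
$$\dot\vartheta=\mu\cos^2\vartheta+b\sin\vartheta\cos\vartheta
+\frac\kappa\mu\sin^2\vartheta\ge\frac{\nu^3}4,$$
provided that $c_1$ is small. This stage lasts at least $C_1d/(2\ve)$. Hence
$n_L\ge c\nu^6/\ve$.\chiu

\begin{lemma}\label{right}{\sl Let $H^*$ be the maximum of $H$ for the right
solution between the point $X=\frac12$ and $\frac\pi2-\theta_0$. Assume that
$H^*\le\beta$. Then at $X=\frac12$
$$|Y-X|\le\nu^4,\qquad H\ge\beta H^*.$$
If moreover $\phi_1>0$, the number $n_R$ of zeros of $a_2$ in this interval is at
most $C\nu^{10}/\ve$.}
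\end{lemma}

\Pr We follow \eqref{ric} backwards in $T$, so that $X$ increases with speed
$\ve(1+O(\delta))$. By Lemma \ref{str}, $|w|\le C\beta$ at $\zeta=-Z$. This bound
persists for $X\le-1$, hence for $\zeta\le0$. Before $X=-1$ the function $w$
becomes larger than $c\beta$, and it stays so as long as it is finite. Its rate of
growth is then at least $X-C\delta$ when $X\ge C\delta$, and, apart from the
forcing term, at most $\mu^2(X+C\delta)^+$ while $w\le\delta$. By \eqref{par}, $w$
first reaches the value $\delta$ at a point where
$$\frac d{2\mu}\le X\le2d.$$
This ends the first stage. Next, by \eqref{ric}, $w$ reaches $+\infty$ within a
time $C_\nu$, the component $a_1$ changes sign, and $w$ comes back from $-\infty$.
The function $Y_1=-w/\mu^2$ then satisfies
$$-M\dot Y_1=Y_1(X-Y_1)+O\big(\delta(Y_1+Y_1^2)+\beta\big).$$
So, within a further time $C_\nu$, we reach the region $|Y_1-X|\le\nu^5$. This
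ends the second stage. In the third stage, which ends at $X=\frac12$, the solution
stays in that region. There $Y=Y_1+O(\beta^2)$, and the first assertion follows.

We now estimate $a_2$ in the direction of increasing $T$. Outside the second stage
we take $\phi$ modulo $\pi$ near $0$, so that $H$ is comparable with
$|\phi|+|v|$.

In the third stage \eqref{bk} holds and $g>0$. By Lemma \ref{damp}, $H$ grows at
most by a factor $C$, and $a_2$ has at most one zero. In the second stage, by
Lemma \ref{str}\,iii), $H$ grows at most by a factor $C_\nu$, and $a_2$ has at
most $C_\nu$ zeros.

In the part of the first stage where $\zeta\ge0$, the coefficients in \eqref{osc}
satisfy $|\kappa|\le C\delta$ and $b\ge-C\delta$. Hence $\delta\phi^2+v^2$ grows
at a rate not larger than $C\sqrt\delta$. It follows also that a zero of $v$ and
the next zero of $\phi$ are at least $c/\sqrt\delta$ apart. This part lasts at most
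$C/\ve$. So it contains at most $C\nu^{10}/\ve$ zeros, and $H$ grows at most by a
factor $C_\nu e^{C\nu^{10}/\ve}\le\beta^{-1/2}$.

It remains to consider $\zeta\le0$, and we may assume $\phi_1>0$. For
$\zeta\le-Z$ we have $|v/\phi|\le C\beta$ by Lemma \ref{str}\,i). For
$-Z\le\zeta\le0$ we have $|\kappa|\le C\beta$ and $b\le C\delta$. Integrating
backwards the Riccati equation for $v/\phi$, we get
$|v/\phi|\le C\ve^{-1}\beta e^{C\delta/\ve}\le\sqrt\beta$. Thus for $\zeta\le0$
the function $a_2$ has no zero, and $H$ is comparable with $\phi_1$. Collecting
these estimates, we obtain the result.\chiu

\noindent{\bf Proof of Theorem \ref{thB}} - Assume first $p<2$. On the closed set
of the pairs $(d,\phi_1)$ for which $H^*\le\beta$, let $\Psi_R$ be the value of
$Y-X$ for the right solution at $X=\frac12$. By Lemma \ref{right} and Tietze's
theorem, $\Psi_R$ has a continuous extension to all $(d,\phi_1)$ with
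$|\Psi_R|\le\nu^4$. Let $H_L$ and $H_R$ be the values of $H$ at $X=\frac12$ for the
two solutions. We define
$$F_1=\Psi_L-\Psi_R,\qquad
F_2=\max\{H_R,H^*-\tfrac\beta2\}-\min\{H_L,\beta^3\}.$$
These are continuous functions of $(d,\phi_0,\phi_1)$. By Lemma \ref{left},
$F_1<0$ for $\phi_0=0$ and $F_1>0$ for $\phi_0=\frac\pi2$. Clearly $F_2\le0$ for
$\phi_1=0$ and $F_2>0$ for $\phi_1=\frac\pi4$. Lemma \ref{brow} gives a connected
set $\mathcal C$ of common zeros which joins $d=d_-$ to $d=d_+$.

On $\mathcal C$ we have $H^*\le\beta$ and $|\Psi_L|\le\nu^4$, so both lemmas
apply. Since $H_R\le\beta^3$, we get $H^*\le\beta^2<\frac\beta2$. Therefore, at
$X=\frac12$, the two solutions have the same value of $u$, and
$0<H_L=H_R\le\beta^3$.

For each of the two solutions write
$(a_2,\dot a_2)=|(a_2,\dot a_2)|(\sin\Theta,\cos\Theta)$, with $\Theta$ continuous
and equal to $\frac\pi2$ at the initial point. Let $\Theta_L,\Theta_R$ be the
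values at $X=\frac12$. They are continuous on $\mathcal C$. Since $\Theta$ crosses
the multiples of $\pi$ only upwards,
$$|\Theta_L-\Theta_R-\pi(n_L+n_R)|\le2\pi.$$
Now $n_L+n_R\le C\nu^{10}/\ve$ for $d=d_+$, while $n_L+n_R\ge c\nu^6/\ve$ for
$d=d_-$. So $\Theta_L-\Theta_R$ is a multiple of $\pi$ at some point of
$\mathcal C$. At that point we use the symmetries of \eqref{ode} to arrange that,
at $X=\frac12$, both solutions have $|(a,\dot a)|=1$, $a_1>0$ and the same
$(a_2,\dot a_2)$. Since $H$ is small, the common value of $u$ then determines
$(a_1,\dot a_1)$. So the two solutions coincide.

For every small $\theta_0$ we have thus found $d\in[d_-,d_+]$ and a solution of
\eqref{ode} in $[\theta_0,\frac\pi2-\theta_0]$, with $|(a,\dot a)|=1$ at
$X=\frac12$ and $|\dot a|\le\beta|a|$ for $|\zeta|\ge Z$. Keeping $m$ fixed, we let
$\theta_0\to0$ along a sequence for which $d$ and the data at $X=\frac12$
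converge. The limit solution has the same properties in $(0,\frac\pi2)$. Hence it
satisfies the assumptions of Lemma \ref{red}. By \eqref{par}, $0<\alpha\le e^{-cm}$
for all large $m$.

Given $n$ and $k$, we take $m=\lfloor\ell/2\rfloor$. Then $k\ge m$ and
$n-3m\ge k-m$. We multiply the form of Lemma \ref{red} by the differentials of
$k-m$ new variables, and we obtain a real-valued solution of degree $k$ in $\R^n$.
It is nonzero and homogeneous of degree $\alpha$, so it is not H\"older continuous
at the origin with a larger exponent. It depends on $2m\le\ell$ variables only. If
it were in $W^{1,\ell+1}$ near the origin, Morrey's theorem would give
$\alpha\ge\frac1{\ell+1}$, which is false for large $\ell$.

If $p>2$, let $\om$ be the solution just constructed for the exponent
$p'=\frac p{p-1}$ and the degree $n-k$. Then the Hodge dual of $|\om|^{p'-2}\om$
is a $k$-form which solves \eqref{forms}. It is homogeneous of degree
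$(p'-1)\alpha$, and the same conclusions hold.\chiu

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\noindent{\bf Proof of Lemma \ref{red}} - Let $r=|y|$, and let $\psi,w$ be smooth
functions of $(r,|z|)$ in $\{y\ne0,\ z\ne0\}$. For $I\subset\{1,\dots,m\}$ with
$|I|=j$, put
$$\eta_I=\iota_ydy^I,\qquad
\om_I=\tfrac1j\,d(\psi\eta_I)=\psi\,dy^I+\tfrac1j\,d\psi\wedge\eta_I.$$
We have $\iota_y\eta_I=0$ and $\dv\eta_I=0$. It follows that
\begin{gather*}
\dv(w\psi\,dy^I)=\frac{(w\psi)_r}r\,\eta_I,\\
\dv(w\,d\psi\wedge\eta_I)=\Big(\nabla\cdot(w\nabla\psi)
+(2-j)\frac{w\psi_r}r\Big)\eta_I.
\end{gather*}
Hence $\dv(w\om_I)=0$ provided that
\be\label{A1}
\nabla\cdot(r^2w\nabla\psi)+j\,r\,w_r\,\psi=0.
\ee
The sum of the $|\om_I|^2$ is invariant under rotations of $y$. We evaluate it at
$y=re_1$, where $\eta_I\ne0$ for a fraction $j/m$ of the sets $I$:
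\be\label{A2}
\binom mj^{-1}\sum_{|I|=j}|\om_I|^2
=\psi^2+\frac2m\,r\psi\psi_r+\frac{r^2}{jm}|\nabla\psi|^2.
\ee
We now use $\psi=R^\alpha a_i(\theta)$ for $|I|=j_i$. With new variables
$t\in\R^m$, and $I^c$ the complement of $I$, we set
$$\om=\sum_{i=1}^2\binom m{j_i}^{-1/2}\sum_{|I|=j_i}\om_I\wedge dt^{I^c}.$$
This is a closed real $m$-form. Its terms are mutually orthogonal, so
$|\om|=R^\alpha\rho$ by \eqref{A2}. For $w=(R^\alpha\rho)^{-s}$, equation
\eqref{A1} in the variables $R,\theta$ is exactly \eqref{ode}. Thus $\om$ solves
\eqref{forms} outside $\{y=0\}\cup\{z=0\}$. This set has codimension $m\ge2$ and
$\om$ is locally bounded, so a cut-off argument shows that $\om$ is a solution in
$\R^{3m}$.\chiu

\noindent{\bf Proof of Lemma \ref{str}} - We set $U=\dot\rho/\rho$ and
$$\hat\sigma_i=\frac{sj_i}{\delta m}=\sigma_i+O(\delta),\qquad
\beta_i=\frac{\alpha(2m+(p-1)\alpha-sj_i)}{\delta^2m^2}=\beta(1+O(\delta)),$$
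$$\gamma_i=\frac{2\alpha}m+\frac{\alpha^2}{j_im}=O(\delta^2\beta),\qquad
q_i=\hat\sigma_ia_i\cos\theta+s\dot a_i\sin\theta.$$
Then \eqref{ode} and \eqref{rho} become
\begin{gather}
\ddot a_i+\zeta\dot a_i+\beta_ia_i=\frac{Uq_i}{\sin\theta},\label{A3}\\
\rho^2=\sum_i\Big[\Big(1+\gamma_i\sin^2\theta-\frac{j_i}m\cos^2\theta\Big)a_i^2
+\frac\delta{s\hat\sigma_i}\,q_i^2\Big].\label{A4}
\end{gather}
We differentiate \eqref{A4} and eliminate $\ddot a_i$ by \eqref{A3}. With
$M=1-\delta\rho^{-2}\sum_iq_i^2/\hat\sigma_i$, the result is
\be\label{A5}
\begin{split}
M\rho^2U=\sum_i\Big[&(1+\gamma_i\sin^2\theta)a_i\dot a_i
+\delta\sin\theta\cos\theta\,\dot a_i^2\\
&-\frac{\delta\sin\theta}{\hat\sigma_i}\,q_i(\zeta\dot a_i+\beta_ia_i)\Big]
+\frac{\pa_\theta\rho^2}{2\delta m},
\end{split}
\ee
where $\pa_\theta$ is taken at fixed $(a,\dot a)$. By \eqref{A4},
$1-s\le M\le1$. So $U$ is a smooth function of $\theta$ and $(a,\dot a)\ne0$. It is
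homogeneous of degree zero in $(a,\dot a)$ and even in each component. For
$|\zeta|\le Z$ it is bounded by $C_\nu$ on the unit sphere, together with its first
and second derivatives. This proves the general assertions and the first part of
iii).

The polar form of \eqref{A3} is
\begin{align}
\dot u&=v^2-u^2-(\zeta-sU)u+\sum_i(\hat\sigma_iU\cot\theta-\beta_i)
\frac{a_i^2}{|a|^2},\label{A6}\\
\dot v&=-(\zeta-sU+2u)v+\big((\hat\sigma_2-\hat\sigma_1)U\cot\theta
+\beta_1-\beta_2\big)\sin\phi\cos\phi.\label{A7}
\end{align}
Under the assumptions of ii) we have $\cot\theta=1+O(\delta)$ and, by \eqref{A5},
$U=u+O(\delta(|u|+|v|+\beta))$. This gives \eqref{equ} and \eqref{eqv}.

To prove i), let $\varpi=\dot a/|a|$. Apart from the terms containing $\gamma_i$
or $\beta_i$, the coefficient of $a_i\dot a_i$ in \eqref{A5} is
$$1-\delta\zeta\sin\theta\cos\theta+\frac{\cos2\theta}m
=2\Big(1-\frac1m\Big)\sin^2\theta.$$
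All the other terms contain a factor $\sin\theta$. Hence, for $|\varpi|\le1$ and
every $\theta$,
$$\frac{|U|}{\sin\theta}+|\dot\varpi+\zeta\varpi|
\le C\big(|\varpi|+\beta+|\zeta||\varpi|^2\big).$$
If $Z$ is large, the inequality $|\varpi|\le\beta$ is therefore preserved forwards
for $\zeta\ge Z-1$, and backwards for $\zeta\le-Z$. The bound on $v$ follows from
\eqref{A7}, written as an equation for $v/\sin2\phi$.

It remains to prove \eqref{ric}. If $a_2=\dot a_2=0$, we write
$\rho^2=a_1^2\,\Gamma(\theta,w)$. Then
$$U=w+\frac{\Gamma_w\dot w}{2\Gamma}+\frac{\Gamma_\theta}{2\delta m\Gamma},\qquad
\frac{\Gamma_w}{2\Gamma}\,(sw+\hat\sigma_1\cot\theta)=1-M,$$
and \eqref{A3} gives
$$M\dot w=-\mu^{-2}w^2-(\zeta-\hat\sigma_1\cot\theta)w-\beta_1
+\frac{\Gamma_\theta\,(sw+\hat\sigma_1\cot\theta)}{2\delta m\Gamma}.$$
For $|\zeta|\le Z$ the last term is bounded by $C_\nu(|w|+\beta)/m$. In the general
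case we keep the factor $M$ evaluated at $a_2=\dot a_2=0$. Since $U$ is even in
$(a_2,\dot a_2)$, the value of $\dot w$ changes by at most $C_\nu H^2(1+w^2)$. For
$H\le\beta$ and $m$ large, both errors are absorbed in the remainder of
\eqref{ric}.\chiu

\begin{thebibliography}{20}

\bibitem{AF} E. Acerbi and N. Fusco, {\it Regularity for minimizers of
non-quadratic functionals: the case $1<p<2$}, J. Math. Anal. Appl., {\bf 140}
(1989), 115--135.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, {\it Analysis and Geometry of
Markov Diffusion Operators}, Springer, 2014.

\bibitem{BBDS} A.Kh. Balci, L. Behn, L. Diening and J. Storn, {\it Examples of
$p$-harmonic maps}; see the account in \cite{BDN}, Sec.\,1.4.

\bibitem{BDN} L. Behn, L. Diening and S. Nowak, {\it On gradient regularity of
$p$-harmonic functions and the $C^{p'}$-conjecture}, arXiv:2612.21231.

\bibitem{BC} H. Beir\~ao da Veiga and F. Crispo, {\it On the global $W^{2,q}$
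regularity for nonlinear $N$-systems of the $p$-Laplacian type in $n$ space
variables}, Nonlinear Anal., {\bf 75} (2012), 4346--4354.

\bibitem{Br} F.E. Browder, {\it On continuity of fixed points under deformations
of continuous mappings}, Summa Brasil. Math., {\bf 4} (1960), 183--191.

\bibitem{CM} F. Crispo and P. Maremonti, {\it Higher regularity of solutions to
the singular $p$-Laplacean parabolic system}, arXiv:1209.1038.

\bibitem{CMe} F. Crispo and P. Maremonti, {\it Higher regularity of solutions to
the singular $p$-Laplacean system}, arXiv:1209.1957.

\bibitem{H} C. Hamburger, {\it Regularity of differential forms minimizing
degenerate elliptic functionals}, J. Reine Angew. Math., {\bf 431} (1992), 7--64.

\bibitem{IM} T. Iwaniec and J.J. Manfredi, {\it Regularity of $p$-harmonic
functions on the plane}, Rev. Mat. Iberoam., {\bf 5} (1989), 1--19.

\bibitem{KS} E. Kauranen and J. Siltakoski, {\it Entire $p$-harmonic functions
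with an isolated critical point and failure of $C^1$-regularity of the natural
gradient}, arXiv:2609.29122.

\bibitem{K} A. Koshelev, {\it Regularity Problem for Quasilinear Elliptic and
Parabolic Systems}, Lecture Notes in Math. 1614, Springer, 1995.

\bibitem{LO} T. Lee and J. Oh, {\it Proof of the $C^{p'}$-regularity conjecture},
arXiv:2612.21067.

\bibitem{Mo} J. Moser, {\it On Harnack's theorem for elliptic differential
equations}, Comm. Pure Appl. Math., {\bf 14} (1961), 577--591.

\bibitem{Ne} A.I. Neishtadt, {\it Persistence of stability loss for dynamical
bifurcations I}, Differential Equations, {\bf 23} (1987), 1385--1391.

\bibitem{T} P. Tolksdorf, {\it Everywhere-regularity for some quasilinear systems
with a lack of ellipticity}, Ann. Mat. Pura Appl., {\bf 134} (1983), 241--266.

\bibitem{U} K. Uhlenbeck, {\it Regularity for a class of non-linear elliptic
systems}, Acta Math., {\bf 138} (1977), 219--240.

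\end{thebibliography}
\end{document}
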